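\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Res}{Res}
\newcommand{\hRes}{\widehat{\Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Finite isoresidual covers in positive characteristic}
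\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-differentials, isoresidual cover, good reduction, Cartier operator, toric intersection theory}

\begin{document}
\begin{abstract}
Suppose that a $k$-differential on the projective line has two singularities of order prime to $k$, and otherwise only poles of order divisible by $k$. Its $k$-residues then determine it up to finitely many choices, which Chen, Gendron, Prado and Tahar counted over $\CC$. We prove that their count for non-resonant residues holds in characteristic $\ell\nmid k$ if and only if $\ell$ does not divide an explicit ratio of $k$-factorials and factorials. At the other primes we give an upper bound. If the poles carrying residues have order at most $k\ell$, we compute the degree of the residue map, its inseparable degree, and the size of its general fiber. The degree is an intersection number on a toric variety, and it can be smaller than the complex degree.
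\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Near a pole of order divisible by $k$, a $k$-differential is the $k$-th power of a one-form. The $k$-th power of the residue of this form is called the \emph{$k$-residue}. In contrast with other periods, $k$-residues are algebraic, and they make sense over any field in which $k$ is invertible. We study how the number of $k$-differentials with given $k$-residues depends on the characteristic.

Fix $k\ge2$, $p\ge2$ and a signature $\mu=(a_1,a_2,-b_1,\dots,-b_p)$ of sum $-2k$, in which $a_1>-k$ and $a_2$ are prime to $k$, and $b_i=k\beta_i$ with $\beta_i$ a positive integer. We also allow $k=1$ with $a_2<0$, which is the case of abelian differentials with a single zero. Let
\[
\Res\colon\Omega^k\mathcal M_0(\mu)\to\Aff^p
\]
send a marked $k$-differential of signature $\mu$ on $\PP^1$ to its $k$-residues at the last $p$ singularities. A tuple $(R_1,\dots,R_p)$ is \emph{non-resonant} if $\sum_{i\in I}r_i\neq0$ for every nonempty $I\subseteq[p]=\{1,\dots,p\}$ and every choice of $k$-th roots $r_i$ of the $R_i$. We write $\beta_I=\sum_{i\in I}\beta_i$ and $c_I=a_1+k-k\beta_I$.

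By \cite[Theorem 1.2]{CGPT}, the degree of $\Res$ over $\CC$ is
\begin{equation}\label{eq:complex}
d_k(\mu)=\sum_{I\subsetneq[p],\ c_I>0}c_I\,f_k(a_1,|I|+1)\,f_k(a_2,p-|I|+1),
\end{equation}
where $f_k(a,1)=1/(a+k)$ and $f_k(a,m)=\prod_{j=0}^{m-3}(a-kj)$ for $m\ge2$. (We have made the exclusion of $I=[p]$ explicit; it is automatic when $a_2>-k$.) For $k=1$ the degree was found in \cite{GT}. The range of validity of this count is governed by the following number.

\begin{defn}
Let $\Sigma$ be the arithmetic progression $\{a_1,a_1-k,a_1-2k,\dots,-a_2\}$, and set
\[
N(\mu)=\frac{\prod_{e\in\Sigma}e}{\prod_{i=1}^p(\beta_i-1)!}\,.
\]
\end{defn}

We will see that $N(\mu)$ is a non-zero element of $\ZZ[1/k]$. When $a_2>-k$, its numerator is $\pm a_1!_{(k)}\,a_2!_{(k)}$, where $a!_{(k)}$ is the product of the positive terms of $a,a-k,a-2k,\dots$ From now on, $K$ is an algebraically closed field of characteristic $\ell>0$ prime to $k$, and $v$ is the $\ell$-adic valuation of $N(\mu)$.

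\begin{thm}\label{thm:good}
Over $\ZZ[1/k,1/N(\mu)]$, the map $\Res$ is a finite \'etale cover of degree $d_k(\mu)$ above the non-resonant locus. Over $K$, a non-resonant fiber has at most $d_k(\mu)/\ell^{v}$ isolated points. Hence the following are equivalent:
\begin{enumerate}
\item every non-resonant fiber over $K$ has exactly $d_k(\mu)$ points;
\item some non-resonant fiber over $K$ has exactly $d_k(\mu)$ points;
\item $\ell$ does not divide $N(\mu)$.
\end{enumerate}
\end{thm}

No lower bound on $\ell$ is required. For instance, the cubic signature $(1,5,-9,-3)$ has $N(\mu)=5$, so the complex count holds in characteristic $2$ although $\beta_1=3$.

At a prime dividing $N(\mu)$, distinct complex solutions can have the same reduction, and solutions can also leave the stratum. Our main result accounts for both effects. To state it, let
\[
U=\Sigma\cap\ell\ZZ,\qquad u=|U|,
\]
and consider the following piecewise linear functions of $t\in\RR^p$, for $i\in[p]$ and $e\in U$:
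\begin{equation}\label{eq:PL}
\begin{aligned}
h_i&=(a_1+k)t_i-\sum_{j=1}^pb_j\max(t_i,t_j),&\qquad h_*&=\min_i h_i,\\
\lambda_e&=\max_i\,(h_i-et_i),& L_e&=\max_i\,(-et_i).
\end{aligned}
\end{equation}
For a set partition $\pi$ of $[p]$, let $\RR_\pi$ be the space of those $t$ which are constant on each block and have $t_1=0$. Its dimension is $n=|\pi|-1$. On $\RR_\pi$, we write $h_J$ for the common value of the $h_i$ with $i$ in a block $J$. Given integral piecewise linear functions $F_1,\dots,F_n$, choose a complete unimodular fan in $\RR_\pi$ on whose cones they are linear, and put
\[
\int_\pi F_1\cdots F_n=\sum_{\sigma}\frac{(F_1\cdots F_n)|_\sigma}{w_{\sigma,1}\cdots w_{\sigma,n}}\,.
\]
Here $\sigma$ runs over the maximal cones, and the $w_{\sigma,j}$ are the linear forms dual to the primitive generators of $\sigma$. This sum is an integer, namely the intersection number of the associated toric divisors \cite{Brion}. We apply $\int_\pi$ to a power series by keeping its part of degree $n$.

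\begin{defn}\label{def:phi}
The \emph{collision weights} $\phi_J$, for nonempty $J\subseteq[p]$, are defined recursively by $\phi_{\{i\}}=1$ and, for $|J|\ge2$,
\[
\sum_{\pi\text{ partition of }J}\phi_\pi\cdot\bigl(-\min(\ell,\beta_J-1)\bigr)^{|\pi|}=0,
\qquad\text{where }\ \phi_\pi=\prod_{J'\in\pi}\phi_{J'}.
\]
\end{defn}

\begin{thm}\label{thm:main}
Assume that $\ell\ge\beta_i$ for all $i$, so that $u\le p$. If $u=p$, then $\Res$ is identically zero over $K$. If $u<p$, then $\Res$ is dominant over $K$, its inseparable degree is $\ell^v$, and its degree is
\begin{equation}\label{eq:main}
d_{k,\ell}(\mu)=\sum_{\pi}k^{p-|\pi|}\,\phi_\pi\int_\pi\frac{\prod_{J\in\pi}(1+h_J)}{1+h_*}\prod_{e\in U}\frac{L_e}{1+\lambda_e}\,,
\end{equation}
the sum being over the set partitions of $[p]$. In particular, the general fiber has exactly $d_{k,\ell}(\mu)/\ell^v$ points.
\end{thm}

For example, the quadratic signature $(1,7,-4,-4,-4)$ has complex degree $35$. Its general fiber has $9$, $7$ and $5$ points in characteristics $3$, $5$ and $7$, and in characteristic $3$ the degree itself falls to $27$. For poles of order $k$ the degree never falls, and the answer is a product.

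\begin{cor}\label{cor:simple}
Suppose that $b_1=\dots=b_p=k$ and $a_2>-k$. In every characteristic $\ell\nmid k$, the number of points of the general fiber is $\binom{p-1}{\lceil a_1/k\rceil}$ times the prime-to-$\ell$ part of $a_1!_{(k)}\,a_2!_{(k)}$.
\end{cor}

Together, the two theorems give the size of the general fiber at every prime $\ell\nmid k$, except for those primes $\ell<\max_i\beta_i$ which divide $N(\mu)$. There are no exceptions when all $b_i\le 2k$. At the exceptional primes we only prove the upper bound of Theorem~\ref{thm:good}. We do not count resonant fibers.

For $k=1$, complex isoresidual fibers were counted in \cite{Sugiyama,GT,CP}. The closest work in positive characteristic is that of Das \cite{Das}. It shows that these abelian formulas persist for all non-zero residues, resonant or not, when the \emph{sum} of the pole orders is at most $\ell$. This hypothesis forces $\ell\nmid N(\mu)$. For non-resonant residues, Theorem~\ref{thm:good} replaces it by a necessary and sufficient condition valid for every $k$, and Theorem~\ref{thm:main} gives the count in a range where the complex formula is false. Logarithmic forms with a single zero in characteristic $\ell$ also arise in lifting problems; see \cite{BWZ}.

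\smallskip
\paragraph{\bf Organization of the paper:}
\begin{itemize}
\item Section~\ref{sec:setup} defines the residue map over $\ZZ[1/k]$ and computes its Jacobian.
\item Section~\ref{sec:good} proves Theorem~\ref{thm:good}.
\item Section~\ref{sec:collide} studies residues in characteristic $\ell$ when poles collide.
\item Section~\ref{sec:count} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:simple}.
\item Section~\ref{sec:ex} evaluates the formula in examples.
\item Section~\ref{sec:fields} gives an application to fields of definition.
\end{itemize}

\section{$k$-differentials over $\ZZ[1/k]$}\label{sec:setup}

In this section, we write the residue map in coordinates and show that $N(\mu)$ is its Jacobian, up to a unit. We put $B=\beta_{[p]}$ and $\alpha=1+a_1/k$, so that $\Sigma=\{k(\alpha-j):0<j<B\}$. Note that $0\notin\Sigma$, and that $c_I\in\Sigma$ for every nonempty proper subset $I$.

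\subsection{Strata and residues}

Place the first three singularities at $0$, $\infty$ and $x_1=1$. A $k$-differential of signature $\mu$ is then $(\gamma\omega)^k$, where
\[
\omega=\frac{z^{\alpha-1}\,dz}{P_{[p]}(z)},\qquad P_I(z)=\prod_{i\in I}(z-x_i)^{\beta_i}.
\]
The stratum is the smooth affine $\ZZ[1/k]$-scheme with coordinates $\gamma^k,x_2,\dots,x_p$ on which $\gamma^k$, the $x_i$ and the $x_i-x_j$ are invertible.

Let $\TT=\{y\in\Gm^p:y_1=1\}$, write $x_i=y_i^k$, and let $\TT^\circ\subset\TT$ be the open set where the $x_i$ are distinct. At $x_i$ we expand $z^{\alpha-1}$ as $y_i^{a_1}(1+(z-x_i)/x_i)^{\alpha-1}$. The binomial series has coefficients in $\ZZ[1/k]$, so $r_i(y)=\Res_{x_i}\omega$ is a regular function on $\TT^\circ$. The $k$-residues are the $(\gamma r_i)^k$. Consider
\[
\hRes\colon\Gm\times\TT^\circ\to\Aff^p,\qquad(\gamma,y)\mapsto\gamma\, r(y).
\]
Since $a_1$ is prime to $k$, the $k^p$ choices of $(\gamma,y)$ above a differential with non-zero $k$-residues give the $k^p$ tuples of roots of these $k$-residues. So above $\Gm^p$, the map $\hRes$ is the base change of $\Res$ by the \'etale map $(r_i)\mapsto(r_i^k)$. It therefore suffices to prove both theorems for $\hRes$.

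\subsection{The Jacobian of the residue map}

In the next proposition $p\ge1$ and $\alpha$ is arbitrary. We view $x_i^{-\alpha}r_i$ as a polynomial over $\QQ$ in $\alpha$, the $x_j^{\pm1}$ and the $(x_i-x_j)^{-1}$. Put $B_i=\beta_1+\dots+\beta_i$ and $q_i=x_i/x_{i+1}$. Rescaling $z$ by $x_i$ gives
\begin{equation}\label{eq:lead}
r_i=\pm\, x_i^{\alpha-B_i}\prod_{j>i}x_j^{-\beta_j}\left(\binom{\alpha-B_{i-1}-1}{\beta_i-1}+O(q)\right),
\end{equation}
where $O(q)$ is a power series in $q_1,\dots,q_{p-1}$ without constant term. Define
\begin{equation}\label{eq:nu}
\nu(\alpha;\beta)=\frac{\prod_{j=1}^{B-1}(\alpha-j)}{\prod_i(\beta_i-1)!}
=\prod_{i=1}^p\binom{\alpha-B_{i-1}-1}{\beta_i-1}\prod_{i=1}^{p-1}(\alpha-B_i).
\end{equation}
For our signature, $N(\mu)=k^{B-1}\nu(\alpha;\beta)$, which thus lies in $\ZZ[1/k]$. The following is an analogue for residues of Varchenko's determinant formula for hypergeometric periods \cite{Varchenko}.

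\begin{prop}\label{prop:jac}
The determinant of the matrix with columns $r,\partial r/\partial x_2,\dots,\partial r/\partial x_p$ equals $\pm\nu(\alpha;\beta)\prod_ix_i^\alpha$ times a Laurent monomial in the $x_i$ and the $x_i-x_j$.
\end{prop}

\begin{proof}
First let $\alpha\in\CC\setminus\ZZ$. A linear relation between the columns gives a non-zero form
\[
\Bigl(s_1+\sum_{j\ge2}\frac{s_j}{z-x_j}\Bigr)\omega,\qquad s_j\in\CC,
\]
with no residue at any $x_i$. It has a meromorphic primitive on the universal cover of $\CC^*$. As $\alpha\notin\ZZ$, there is a unique primitive of the form $z^\alpha H(z)$ with $H$ single-valued. Termwise integration shows that $H$ is regular at $0$ and vanishes to order at least $B$ at $\infty$. But $H$ has at most $B-1$ poles, counted with multiplicity. So $H=0$, a contradiction.

The determinant divided by $\prod x_i^\alpha$ is therefore a unit, that is, a constant times a Laurent monomial in the $x_i$ and $x_i-x_j$. By \eqref{eq:lead}, $r_{i+1}/r_i$ is a constant times $q_i^{B_i-\alpha}(1+O(q))$. Letting $q\to0$, we find that the constant is, up to sign, the right side of \eqref{eq:nu}.

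There are countably many signs and monomials, so one choice occurs for infinitely many $\alpha$. The resulting identity is polynomial in $\alpha$, hence holds for all $\alpha$.
\end{proof}

Thus the Jacobian of $\hRes$ is $N(\mu)$ times a unit. Looking at the first column, we also get the following fact, for any $\alpha\in\ZZ[1/k]$ and over any field in which $k\ne0$:
\begin{equation}\label{eq:star}
\text{if $\nu(\alpha;\beta)\neq0$, then $z^{\alpha-1}dz/P_{[p]}$ has a non-zero residue at some $x_i$.}
\end{equation}

\begin{lem}\label{lem:nonzero}
Work over a field in which $kN(\mu)\ne0$. Let $I\subseteq[p]$ be nonempty, and let $x_i$, $i\in I$, be distinct points.
\begin{enumerate}
\item If the $x_i$ are non-zero and $I_0\subseteq[p]\setminus I$, then $z^{\alpha-\beta_{I_0}-1}dz/P_I$ has a non-zero residue at some $x_i$.
\item If $|I|\ge2$, then $dz/P_I$ has a non-zero residue at some $x_i$.
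\end{enumerate}
\end{lem}

\begin{proof}
Order the poles starting with $I_0$ and then $I$. By \eqref{eq:nu}, $\nu(\alpha-\beta_{I_0};(\beta_i)_{i\in I})$ divides $N(\mu)$ in $\ZZ[1/k]$. So \eqref{eq:star} gives (1).

For (2), translate one pole $x_j$ to $0$. We apply \eqref{eq:star} to the other poles, with exponent $1-\beta_j$ in place of $\alpha$. The relevant constant is $\pm\nu'$, where $\nu'=(\beta_I-2)!/\prod_{i\in I}(\beta_i-1)!$. It is non-zero because
\[
\nu(\alpha;(\beta_i)_{i\in I})=\binom{\alpha-1}{\beta_I-1}(\beta_I-1)\,\nu'.\qedhere
\]
\end{proof}

\section{The non-resonant locus}\label{sec:good}

In this section, we prove Theorem~\ref{thm:good}, which is the combination of the next two propositions.

\subsection{Finiteness}

\begin{prop}\label{prop:finite}
Over $\ZZ[1/k,1/N(\mu)]$, the map $\hRes$ is finite \'etale of degree $d_k(\mu)$ above the non-resonant locus.
\end{prop}

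\begin{proof}
The map is affine, and it is \'etale by Proposition~\ref{prop:jac}. The non-resonant locus is connected, so the degree of a finite \'etale cover of it can be read over $\CC$. It remains to check the valuative criterion of properness.

Take a point $(\gamma,y)$ over a complete algebraically closed non-archimedean field with $|k|=|N(\mu)|=1$. Assume that $|\sum_{i\in I}\epsilon_i\gamma r_i|=1$ for all nonempty $I$ and all $k$-th roots of unity $\epsilon_i$. We must show that $\gamma$, the $x_i$ and the $x_i-x_j$ have absolute value $1$.

Call \emph{vertex} the smallest closed disc containing a given pair among $0,x_1,\dots,x_p$. The vertices form a tree under inclusion. For a vertex $D$ of center $a$ and radius $\varrho$, set
\[
\|D\|=|\gamma|\,\varrho\,\max(|a|,\varrho)^{\alpha-1}\prod_i\max(|a-x_i|,\varrho)^{-\beta_i}.
\]
Let $D'$ be the parent of $D$, of radius $\varrho'$, and let $I$ index the poles in $D$. Then
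\begin{equation}\label{eq:slope}
\frac{\|D'\|}{\|D\|}=\begin{cases}(\varrho'/\varrho)^{c_I/k}\neq1&\text{if }0\in D,\\
(\varrho'/\varrho)^{1-\beta_I}<1&\text{if }0\notin D.\end{cases}
\end{equation}

Every vertex $D$ contains an open disc of the same radius which contains a pole and avoids $0$. A branch of $z^{\alpha-1}$ converges on this open disc. The sum of the residues of $\gamma\omega$ there has absolute value $1$ by assumption, and at most $\|D\|$ by Cauchy's inequality. Hence $\|D\|\ge1$.

Now choose $D$ with $\|D\|$ maximal. By \eqref{eq:slope}, every child of $D$ contains $0$. Map $D$ affinely onto the unit disc, fixing $0$ if $0\in D$, and divide $\gamma\omega$ by a constant of absolute value $\|D\|$. The poles of $D$ that lie in no child have distinct reductions. The expansions at these poles reduce, up to non-zero constants, to those of one of the two forms of Lemma~\ref{lem:nonzero}. So $\|D\|=|\gamma r_i|=1$ for some $i$.

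All vertices therefore have $\|D\|=1$, and by \eqref{eq:slope} there is only one. Since $x_1=1$, it is the unit disc. This gives $|x_i|=|x_i-x_j|=|\gamma|=1$.
\end{proof}

\subsection{Multiplicities}

We use Tate's trace formula; see \cite[\S2]{dSRS}. Let $W$ be a complete Noetherian local ring, and suppose that $A=W[[X_1,\dots,X_p]]/(F_1,\dots,F_p)$ is finite free over $W$. Then there is a $W$-linear map $\tau\colon A\to W$ with $\operatorname{Tr}_{A/W}(a)=\tau(a\det(\partial F_i/\partial X_j))$ for all $a\in A$.

\begin{prop}\label{prop:mult}
The multiplicity of an isolated point of a non-resonant fiber over $K$ is divisible by $\ell^v$. The sum of these multiplicities over the fiber is at most $d_k(\mu)$.
\end{prop}

\begin{proof}
Lift the tuple of roots to the ring $W$ of Witt vectors of $K$, and consider the fiber of $\hRes$ over this lift. Let $A$ be its completed local ring at an isolated point of the special fiber. The $p$ equations together with $\ell$ form a regular sequence. So $A$ is finite free over $W$, of rank equal to the multiplicity. This rank is $\operatorname{Tr}_{A/W}(1)$, which lies in $N(\mu)W$ by Proposition~\ref{prop:jac} and the trace formula.

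The algebra $A[1/\ell]$ is \'etale, so the multiplicity is also the number of geometric points in characteristic zero that specialize to our point. By Proposition~\ref{prop:finite}, the lifted fiber has $d_k(\mu)$ such points in all.
\end{proof}

\section{Colliding poles}\label{sec:collide}

In this section and the next, we work over $K$ and assume that $\beta_i\le\ell$ for all $i$. We let $\FF\subset K$ be the algebraic closure of $\FF_\ell$. Here $I\subseteq[p]$ is nonempty, and the points $x_i$, $i\in I$, may coincide. The classes of indices with equal $x_i$ are called \emph{clusters}, and $x_J$ denotes the position of a cluster $J$.

\subsection{Locally constant functions}

When the $x_i$ are distinct, let $V_I\subset K[z]/(P_I)$ be the span of the idempotents. It consists of the $f$ that are constant modulo each $(z-x_i)^{\beta_i}$, and residues are obtained by pairing a form with such $f$. Let $\widetilde\Aff^I\to\Aff^I$ be the closure of the graph of $x\mapsto V_I$ in the Grassmann bundle. On it, $V_I$ extends to a subbundle of rank $|I|$ of $\cO[z]/(P_I)$, with the following properties.
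\begin{itemize}
\item[(V1)] Near a configuration with clusters $J$, the Chinese remainder theorem identifies $\widetilde\Aff^I$ with $\prod_J\widetilde\Aff^J$ and $V_I$ with $\bigoplus_JV_J$. In particular, $V_I$ contains the idempotent of each cluster.
\item[(V2)] $V_I$ contains all polynomials in $z^\ell$, and all Laurent polynomials in $z^\ell$ where the $x_i$ are non-zero.
\item[(V3)] If $|I|\ge2$, $\beta_I\le\ell$ and $j\in I$, then $V_I$ contains the polynomial
\[
\int_{x_j}^z(w-x_j)^{|I|-2}\prod_{i\in I}(w-x_i)^{\beta_i-1}\,dw
\]
of degree $\beta_I-1$. When all the $x_i$ coincide, it equals $(z-x_j)^{\beta_I-1}/(\beta_I-1)$.
\end{itemize}
The inclusions in (V2) and (V3) are clear for distinct points, and they extend by continuity.

On $\widetilde\Aff^I\times\Aff^I$, with coordinates $\rho_i$ on the second factor, the dual bundle $V_I^\vee$ has the section $f\mapsto\sum_i\rho_if(x_i)$. For a partition $\pi$ of $I$, let $Z_\pi\subset\Aff^I\times\Aff^I$ be the linear space on which, for every block $J$, the $x_i$ with $i\in J$ coincide and $\sum_{i\in J}\rho_i=0$. It has codimension $|I|$. The next lemma is in the spirit of the Chern--Mather classes of \cite{MacPherson}. For localized top Chern classes, see \cite[\S14.1]{Fulton}.

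\begin{lem}\label{lem:phi}
The localized top Chern class of this section pushes forward to the cycle $\sum_\pi\phi_\pi[Z_\pi]$.
\end{lem}

\begin{proof}
Testing against the idempotents of the clusters shows that the zero locus maps into $\bigcup_\pi Z_\pi$. So the pushforward is $\sum\phi'_\pi[Z_\pi]$ for some integers $\phi'_\pi$. By (V1), $\phi'_\pi=\prod_{J\in\pi}\phi'_J$, where $\phi'_J$ is the coefficient of the one-block partition for the index set $J$. Clearly $\phi'_{\{i\}}=1$.

Let $\Gm^2$ scale $(z,x)$ with weight $\psi$ and $\rho$ with weight $\tau$. In the equivariant Chow ring $\ZZ[\psi,\tau]$ of $\Aff^I\times\Aff^I$ (see \cite{EG}), our cycle has class $\sum\phi'_\pi\psi^{|I|-|\pi|}\tau^{|\pi|}$. Suppose $|I|\ge2$ and let $\delta=\min(\ell,\beta_I-1)$. Then $V_I$ has a nowhere vanishing homogeneous section of degree $\delta$: take $z^\ell$ if $\beta_I>\ell$, and use (V3) otherwise. It defines a trivial quotient line bundle of $V_I^\vee$, in which the image of our section has weight $\tau+\delta\psi$. Hence the class is divisible by $\tau+\delta\psi$. Setting $\psi=1$ and $\tau=-\delta$ gives the recursion of Definition~\ref{def:phi}.
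\end{proof}

\subsection{Exact forms}

Let $m\in\ZZ$ and $x\in(K^*)^I$, and put $\omega_{m,x}=z^{m-1}dz/P_I$. For a Laurent polynomial $f$, let $\langle f,\omega_{m,x}\rangle$ be the sum of the residues of $f\omega_{m,x}$ at the points of $K^*$. It depends only on $f$ modulo $P_I$. We call
\[
\{j\in\ZZ:0<m+\ell j<\beta_I\}
\]
the \emph{window} of $\omega_{m,x}$. For $j$ in the window, $z^{\ell j}\omega_{m,x}$ is regular at $0$ and $\infty$, so $\langle z^{\ell j},\omega_{m,x}\rangle=0$.

We recall how the Cartier operator acts. Write $1/P_I=Q(z)/S(z^\ell)$ with polynomials $Q=\sum_sQ_sz^s$ and $S$, and set
\[
g(Z)=\sum_{\ell\,\mid\, m+s}Q_sZ^{(m+s)/\ell}.
\]
Then $\omega_{m,x}$ differs from $g(z^\ell)\,dz/(zS(z^\ell))$ by an exact form. It is exact if and only if $g=0$, and
\begin{equation}\label{eq:cartier}
\langle f(z^\ell),\omega_{m,x}\rangle=\Bigl\langle f(Z),\frac{g(Z)\,dZ}{Z\,S(Z)}\Bigr\rangle.
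\end{equation}
Unless stated otherwise, we take $Q=\prod_i(z-x_i)^{\ell-\beta_i}$ and $S=\prod_i(Z-x_i^\ell)$. If \eqref{eq:cartier} vanishes for all $f$, then $S$ divides $g$. Since $\deg Q<\ell\deg S$, this forces $g=0$, so the form is exact.

Loci of exact forms with distinct singularities are studied by deformation theory in \cite{Hippold}. We need a dimension bound that allows collisions.

\begin{lem}\label{lem:exact}
If $\omega_{m,x}$ is exact, then the transcendence degree over $\FF$ of the ratios $x_i/x_j$ is smaller than the size of the window.
\end{lem}

\begin{proof}
We first show that the window is nonempty. If it were empty, then $\beta_I\le\ell$, and none of $m-1,\dots,m-\beta_I+1$ would be divisible by $\ell$. Regarding each cluster as a single pole, \eqref{eq:star} would give a non-zero residue, which an exact form cannot have.

Multiply all the $x_i$ by a new transcendental. This preserves exactness, and the transcendence degree $n$ of the $x_i$ is now one more than that of their ratios. Choose an absolute value, trivial on $\FF$, taking distinct values on $n$ algebraically independent $x_i$. Group the indices into $I_1,I_2,\dots$ by increasing $|x_i|$. There are at least $n$ groups.

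Fix a group $I_s$ and let $\beta'=\beta_{I_1}+\dots+\beta_{I_{s-1}}$. Rescale $z$ so that the points of $I_s$ become units, normalize $Q$, and reduce. We obtain a non-zero constant times $z^{\ell j-\beta'}\prod_{i\in I_s}(z-\bar x_i)^{\ell-\beta_i}$ for some integer $j$. Its coefficients in degrees $\equiv-m\pmod\ell$ still vanish. So $\omega_{m-\beta',\bar x}$ is exact and has a nonempty window. The windows of the different groups are disjoint subsets of the window of $\omega_{m,x}$, which thus has at least $n$ elements.
\end{proof}

\subsection{Forms with general residues}

\begin{lem}\label{lem:active}
Let $V$ be a fiber of $V_I$ above $x\in(K^*)^I$. Suppose that
\[
\langle f,\omega_{m,x}\rangle=\sum_{i\in I}\rho_if(x_i)\qquad\text{for all }f\in V,
\]
where $\sum_{i\in J}\rho_i\ne0$ for every cluster $J$. Suppose also that the cluster positions satisfy no non-trivial homogeneous equation over $\FF$. Then the $x_i$ are distinct. Moreover, $\langle z^{\ell j},\omega_{m,x}\rangle\neq0$ for the largest $j$ with $m+\ell j\le0$ and for the smallest $j$ with $m+\ell j\ge\beta_I$.
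\end{lem}

\begin{proof}
Let $n_J=\lceil\beta_J/\ell\rceil$, and use $Q=\prod_J(z-x_J)^{\ell n_J-\beta_J}$ and $S=\prod_J(Z-x_J^\ell)^{n_J}$. By (V2) and \eqref{eq:cartier}, the form $g\,dZ/(ZS)$ has a pole of order exactly one at each $x_J^\ell$. In particular $g\ne0$.

The exponents in $Q$ are smaller than $\ell$. So for $0\le s\le\deg Q$, the coefficient $Q_s$ is a non-zero homogeneous polynomial in the cluster positions, of degree less than $\ell$ in each. The terms of
\[
g(x_J^\ell)=\sum_{\ell\,\mid\, m+s}Q_s\,x_J^{m+s}
\]
therefore have no monomial in common, and $g(x_J^\ell)\neq0$. Hence $n_J=1$, that is, $\beta_J\le\ell$.

If $|J|\ge2$, then by (V1) and (V3), $V$ contains the product $f$ of $(z-x_J)^{\beta_J-1}$ with the idempotent of $J$. It vanishes at every $x_i$, whereas $\langle f,\omega_{m,x}\rangle\neq0$. So all clusters are singletons.

Finally, compute the two pairings in the statement from the residue at $0$ and at $\infty$ respectively. Up to non-zero factors, they are the first and the last of the $Q_s$ with $\ell\mid m+s$ and $0\le s\le\deg Q$. Such $s$ exist because $g\ne0$, and these coefficients do not vanish.
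\end{proof}

\section{Counting on a toric compactification}\label{sec:count}

In this section, we prove Theorem~\ref{thm:main}. The degree and the inseparable degree of $\hRes$ are those of the rational map $[r]\colon\TT^\circ\dashrightarrow\PP^{p-1}$. This map has base points at the exact forms. We avoid them by first imposing $u$ linear relations that the residues satisfy in characteristic $\ell$.

Choose an integer $e_0$ with $e_0\equiv a_1\pmod k$ and $\ell\mid e_0$, and put $m=(a_1+k-e_0)/k$. Then $U$ consists of consecutive elements of $e_0+k\ell\ZZ$. Since $(z/x_i)^{e_0/k}\equiv1$ modulo $(z-x_i)^\ell$, we have
\begin{equation}\label{eq:untwist}
r_i(y)=y_i^{e_0}\Res_{x_i}\omega_{m,x}.
\end{equation}
For $e\in U$, define the linear form $\theta_e(\rho)=\sum_i\rho_iy_i^{-e}$. Writing $e=e_0-k\ell j$, the integer $j$ lies in the window, so
\begin{equation}\label{eq:theta}
\theta_e(r(y))=\langle z^{\ell j},\omega_{m,x}\rangle=0.
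\end{equation}
If $u=p$, these relations form an invertible Vandermonde system, and $r(y)=0$. From now on, $u<p$.

\subsection{The bundle of residues}

Let $X$ be a smooth projective toric compactification of $\TT$, whose fan refines the hyperplanes $t_i=t_j$ and makes the functions \eqref{eq:PL} linear on each cone. Our sign convention is $t_i=\log|y_i|$. For a piecewise linear $F$, the line bundle $\cO(F)$ is the sheaf of rational functions generated by $\prod y_i^{n_i}$ on the chart of a cone where $F=\sum n_it_i$. We also write $F$ for its first Chern class.

A point of $X$ determines a cone, and hence an ordered partition $(I_1,\dots,I_n)$ of $[p]$ by increasing values of the $t_i$ on the relative interior of this cone. Put $\kappa_s=c_{I_1\cup\dots\cup I_s}$ for $0\le s\le n$, and choose $i_s\in I_s$. For $i\in I_s$, the functions $y_i'=y_i/y_{i_s}$ and $x'_i=(y_i')^k$ are units at the point, and $\cO(h_i)$ is generated by
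\[
M_s=y_{i_s}^{\kappa_s}\prod_{j\in I_{s+1}\cup\dots\cup I_n}y_j^{-b_j}.
\]
On the cone we have
\begin{equation}\label{eq:concave}
h_{i_{s+1}}-h_{i_s}=\kappa_s(t_{i_{s+1}}-t_{i_s})\qquad(1\le s<n),
\end{equation}
and these slopes $\kappa_s$ are non-zero and strictly decreasing.

Near the point, let $\widetilde X\to X$ be the closure of the graph of $y\mapsto(V_{I_s})_s$, where $V_{I_s}$ is formed with the points $x_i'$. For a vector $\rho$ of $p$ rational functions, consider
\[
\sigma_s(\rho)\colon f\mapsto M_s^{-1}\sum_{i\in I_s}\rho_i\,(y'_i)^{-e_0}f(x'_i),\qquad f\in V_{I_s}.
\]
Let $\cV$ be the sheaf of those $\rho$ for which every $\sigma_s(\rho)$ is a regular section of $V_{I_s}^\vee$. By (V1), and since $V_I$ is compatible with rescaling $z$, these constructions are independent of the $i_s$ and agree on overlaps. We obtain a proper birational map $\widetilde X\to X$ defined over $\FF$, which is an isomorphism over $\TT^\circ$. It carries a vector bundle $\cV$, locally isomorphic to $\bigoplus_sV_{I_s}^\vee$ and equal to $\cO^p$ over $\TT^\circ$.

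Put $m_s=(\kappa_{s-1}-e_0)/k$, and let $\omega_s=\omega_{m_s,x'}$ be the form with poles indexed by $I_s$. Rescaling $z$ by $x_{i_s}$ in \eqref{eq:untwist} gives
\begin{equation}\label{eq:restrict}
\sigma_s(r(y))(f)=\pm\langle fG_s,\omega_s\rangle.
\end{equation}
Here $G_s$ is the product of the $(1-x_j/(x_{i_s}z))^{-\beta_j}$ over the earlier blocks and of the $(1-x_{i_s}z/x_j)^{-\beta_j}$ over the later ones. It is a regular section of $\cO[z]/(P_{I_s})$, equal to $1$ at our point. Hence $r(y)$ is a global section of $\cV$.

\begin{lem}\label{lem:chern}
For a partition $\pi$ of $[p]$, let $\Delta_\pi\subset X$ be the closure of the locus in $\TT$ where the $x_i$ are constant on each block. Then $c(\cV)\cap[\widetilde X]$ pushes forward to
\[
\sum_\pi\phi_\pi\prod_{J\in\pi}(1+h_J)\cap[\Delta_\pi].
\]
\end{lem}

\begin{proof}
In toric charts one sees that $\Delta_\pi$ is the whole locus where $x_i/x_j=1$ for all $i,j$ in a common block. It is a disjoint union of $k^{p-|\pi|}$ translates of the toric variety of the fan induced on $\RR_\pi$.

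Let $E=\bigoplus_i\cO(h_i)$. Its pullback to $\widetilde X$ is a subsheaf of $\cV$, so $\cV$ has a tautological section on the total space of this pullback. Let $Z'_\pi$ be the kernel of the surjection
\[
E|_{\Delta_\pi}\to\bigoplus_{J\in\pi}\cO(h_J),\qquad\rho\mapsto\Bigl(\sum_{i\in J}\rho_i(y_i/y_{\min J})^{-e_0}\Bigr)_J.
\]
By (V1), the zero locus of the section maps into $\bigcup_\pi Z'_\pi$. Each $Z_\pi'$ has codimension $p$ in $E$, and its generic points lie above $\TT$. There, the map $(y,\rho)\mapsto(x_i,\rho_iy_i^{-e_0})_i$ is \'etale to the slice $x_1=1$ in the situation of Lemma~\ref{lem:phi}, which is invariant under translating the $x_i$. So the localized top Chern class pushes forward to $\sum\phi_\pi[Z'_\pi]$.

Let $\Gm$ scale the fibers of $E$ with weight $\tau$. In the equivariant Chow group $A_*(X)[\tau]$ of $E$, we have shown that $\sum_j\tau^{p-j}c_j(\cV)\cap[\widetilde X]$ pushes forward to $\sum\phi_\pi\prod_J(\tau+h_J)\cap[\Delta_\pi]$. Set $\tau=1$.
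\end{proof}

\begin{lem}\label{lem:surj}
The forms $\theta_e$ define a surjection $\cV\to\bigoplus_{e\in U}\cO(\lambda_e)$.
\end{lem}

\begin{proof}
We have $\theta_e(\rho)=\sum_sM_sy_{i_s}^{-e}\,\sigma_s(\rho)(z^{(e_0-e)/k})$, where the monomial lies in $V_{I_s}$ by (V2). The factor $M_sy_{i_s}^{-e}$ is a local section of $\cO(\lambda_e)$. By \eqref{eq:concave}, it is non-zero at our point exactly when $\kappa_s\le e\le\kappa_{s-1}$.

Suppose the $\theta_e$ satisfy a non-trivial relation on a fiber of $\cV$. Choose $s$ such that the largest $e$ occurring in it lies in $[\kappa_s,\kappa_{s-1})$. Restricting to $V_{I_s}^\vee$ gives a non-trivial relation modulo $P_{I_s}$ between monomials whose exponents lie among $\beta_{I_s}$ consecutive integers. This is impossible, as $P_{I_s}$ has degree $\beta_{I_s}$ and non-zero constant term.
\end{proof}

Let $\cE$ be the kernel of this surjection. It is a vector bundle of rank $p-u$, and $r(y)$ is a section of it by \eqref{eq:theta}.

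\subsection{The degree}

Enlarging $K$, choose $\eta\in K^p$ with coordinates algebraically independent over $\FF$. For a cluster $J$, the sum $\sum_{i\in J}\eta_i(y'_i)^{-e_0}$ is a non-zero constant times a combination of the $\eta_i$ with roots of unity as coefficients. So it is non-zero. It follows from (V1) that $\cO(h_*)\,\eta$ is a line subbundle of $\cV$.

Let $Y\subset\widetilde X$ be the zero scheme of the section $(\theta_e(\eta))_{e\in U}$ of $\bigoplus_e\cO(L_e)$. At a point with $n\ge2$ blocks, its equations read
\begin{equation}\label{eq:Y}
\sum_{i\in I_1}\eta_i(y'_i)^{-e}=0\quad(e\in U,\ e>0),\qquad
\sum_{i\in I_n}\eta_i(y'_i)^{-e}=0\quad(e\in U,\ e<0).
\end{equation}

\begin{lem}\label{lem:indep}
Let $y'\in(K^*)^I$, and suppose that $\sum_{i\in I}\eta_i(y'_i)^{-e}=0$ for $j$ consecutive elements $e$ of $U$. Then these $j$ linear forms in $\eta$ are independent, and the ratios of the $y_i'$ have transcendence degree at least $j$ over $\FF$.
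\end{lem}

\begin{proof}
Grouped by clusters, the equations form a Vandermonde system in the distinct numbers $(x'_J)^\ell$, and the non-zero cluster sums solve it. So there are more than $j$ clusters, and the forms are independent. Adjoining the ratios to $\FF$ thus lowers the transcendence degree of $\eta$ by at least $j$.
\end{proof}

By this lemma, the map $(\theta_e)\colon\cO^p\to\bigoplus_e\cO(L_e)$ is surjective along $Y$. Over the open set where it is surjective, its kernel is a vector bundle, whose total space is irreducible. The scheme $Y$ is the fiber of this total space over the generic point $\eta$ of $\Aff^p$. Hence $Y$ has pure dimension $p-1-u$, and each of its components meets $\TT^\circ$. In particular, $[Y]=\prod_eL_e\cap[\widetilde X]$.

\begin{prop}\label{prop:boundary}
Let $\xi\in Y$ be a point at which the section $r(y)$ of $\cV$ lies on the line $\cO(h_*)\,\eta$. Then $\xi\in\TT^\circ$, and $r(y)$ does not vanish at $\xi$.
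\end{prop}

\begin{proof}
By \eqref{eq:restrict}, there are constants $\gamma_s\in K$ such that, at $\xi$,
\begin{equation}\label{eq:block}
\langle f,\omega_s\rangle=\gamma_s\sum_{i\in I_s}\eta_i(y'_i)^{-e_0}f(x'_i)\qquad(f\in V_{I_s}).
\end{equation}
Moreover, $\gamma_s=0$ unless $M_s$ generates $\cO(h_*)$. By \eqref{eq:concave}, we get $\gamma_s=0$ for $1<s<n$, and at least one $\gamma_s$ vanishes if $n\ge2$.

Let $u_s$ be the number of elements of $U$ in the open interval $(\kappa_s,\kappa_{s-1})$. This is the size of the window of $\omega_s$. Let $j_s$ be the number of equations of $Y$ that bear on the block $I_s$. If $n=1$, then $j_1=u$. If $n\ge2$, then by \eqref{eq:Y} the block $I_1$ receives the $j_1$ largest elements of $U$, the block $I_n$ receives the $j_n$ smallest, and the other $j_s$ vanish. In all cases
\begin{equation}\label{eq:total}
\sum_sj_s=u\ge\sum_su_s.
\end{equation}

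Suppose $\gamma_s=0$. By (V2) and \eqref{eq:cartier}, the form $\omega_s$ is exact. Lemmas~\ref{lem:exact} and~\ref{lem:indep} then give $j_s<u_s$.

Suppose $\gamma_s\neq0$, so that $s\in\{1,n\}$. Apply \eqref{eq:block} to the idempotent of a cluster $J\subseteq I_s$. It shows that $\gamma_s\sum_{i\in J}\epsilon_i\eta_i$ is algebraic over $\FF(x'_i:i\in I_s)$, for some roots of unity $\epsilon_i$. The ratios of these sums have transcendence degree one less than the number of clusters. One cluster is at $1$, so the positions of the others are algebraically independent. Thus Lemma~\ref{lem:active} applies, and the $x'_i$ with $i\in I_s$ are distinct. The lemma also gives $\sum_{i\in I_s}\eta_i(y_i')^{-e}\neq0$ for the largest $e\le\kappa_s$ and the smallest $e\ge\kappa_{s-1}$ in $e_0+k\ell\ZZ$. Hence $j_s\le u_s$.

Comparing with \eqref{eq:total}, no $\gamma_s$ vanishes. So $n=1$, the poles are distinct, and $r(y)\neq0$.
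\end{proof}

\begin{proof}[Proof of formula \eqref{eq:main}]
On $Y\cap\TT^\circ$, the vector $\eta$ is a section of $\cE$. By density, $\cO(h_*)\eta$ is a subbundle of $\cE$ on each reduced component of $Y$. The quotient has rank $p-1-u=\dim Y$, and $r(y)$ induces a section of it.

By Proposition~\ref{prop:boundary}, the zeros of this section lie in the open subset of $\TT^\circ$ where $[r]$ is defined. On that subset $Y$ is a local complete intersection, and by \eqref{eq:theta} the zero scheme is the scheme-theoretic fiber of $[r]$ over $[\eta]$. Its length is the degree of $[r]$. This degree is therefore
\[
\int_{[Y]}\frac{c(\cE)}{1+h_*}=\int_{\widetilde X}\frac{c(\cV)}{1+h_*}\prod_{e\in U}\frac{L_e}{1+\lambda_e}\,,
\]
where we used Lemma~\ref{lem:surj}. Now apply Lemma~\ref{lem:chern} and the projection formula, recalling that $\Delta_\pi$ has $k^{p-|\pi|}$ components.
\end{proof}

\subsection{The inseparable degree}

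The following proposition completes the proof of Theorem~\ref{thm:main}. Since $\beta_i\le\ell$, the number $\ell^v$ is the $\ell$-part of $\prod_{e\in U}e$.

\begin{prop}\label{prop:insep}
If $u<p$, then $[r]$ is dominant, of inseparable degree $\ell^v$.
\end{prop}

\begin{proof}
Give $F_2=K(y_2,\dots,y_p)$ the monomial absolute value with $\log|y_i|=t_i$, where the gaps $g_i=t_{i+1}-t_i$ are positive and linearly independent over $\QQ$. Its value group is $\Gamma_2=\bigoplus\ZZ g_i$. Let $\Gamma_0$ be the subgroup generated by the $\log|r_{i+1}/r_i|$. We claim that no $r_i$ vanishes, and that $\Gamma_0$ has finite index with $\ell$-part $\ell^v$.

Put $\kappa_i=c_{\{1,\dots,i\}}$. Call $i$ \emph{plain} if $(\kappa_i,\kappa_{i-1})$ contains no element of $U$. Since $u<p$, there is a plain index. If $i$ is not plain, then $[\kappa_i,\kappa_{i-1}]$ contains exactly one element of $U$, because $b_i\le k\ell$. By \eqref{eq:lead}, $\log|r_i|\le h_i(t)$, with equality for plain $i$.

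Let $H$ be the upper concave envelope of the points $(t_i,\log|r_i|)$ with $r_i\ne0$. For $e\in U$, at least two terms in \eqref{eq:theta} have maximal size, so $e$ is a slope of $H$. If $i$ is plain, then by \eqref{eq:concave} the graph of $H$ passes through $(t_i,h_i)$, with slopes at least $\kappa_{i-1}$ on the left and at most $\kappa_i$ on the right. We cut $[t_1,t_p]$ at the plain indices and compute the index on each piece.
\begin{itemize}
\item Let $i$ be the first plain index. To its left there are $i-1$ gaps, and $i-1$ elements of $U$ must occur there as slopes. So each gap is an edge of $H$, and this piece contributes the product of these $|e|$. The piece after the last plain index is similar.
\item If $i$ and $i+1$ are both plain, the gap between them contributes $|\kappa_i|$. Either $\kappa_i\in U$, or $\kappa_i$ is prime to $\ell$.
\item Let $i<i'$ be successive plain indices with $i'>i+1$. Between them, $i'-i-1$ elements of $U$ must occur as slopes, and none of $\kappa_i,\dots,\kappa_{i'-1}$ lies in $U$. If $\varsigma_j$ is the slope of $H$ on the $j$-th gap, then $\sum_{j=i}^{i'-1}\varsigma_jg_j=\sum_{j=i}^{i'-1}\kappa_jg_j$. By linear independence, some $\varsigma_{j_0}$ is not in $U$. So each of the $i'-i$ gaps is an edge of $H$. This piece contributes the product of the $|e|$ that occur and of $|\kappa_{j_0}|$, which is prime to $\ell$.
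\end{itemize}
Every element of $U$ has been counted exactly once, which proves the claim.

The values of the $r_{i+1}/r_i$ are linearly independent. Hence these functions are algebraically independent, and the field $F_0$ that they generate has value group $\Gamma_0$. Let $F_1$ be the separable closure of $F_0$ in $F_2$, with value group $\Gamma_1$. Choose a power $q$ of $\ell$ with $F_2\subseteq F_1^{1/q}$. The extension $F_1^{1/q}/F_1$ has degree $q^{p-1}$ and ramification index $q^{p-1}$. A ramification index never exceeds the degree, so equality also holds for the subextension $F_2/F_1$. The inseparable degree $[F_2:F_1]=(\Gamma_2:\Gamma_1)$ thus divides $(\Gamma_2:\Gamma_0)$, and hence divides $\ell^v$.

On the other hand, the inseparable degree is the multiplicity of each point of a general fiber. By Proposition~\ref{prop:mult}, it is a multiple of $\ell^v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
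A simple pole has a non-zero residue, so the conclusions of Lemma~\ref{lem:nonzero} hold whenever $k\neq0$. The proof of Proposition~\ref{prop:finite} then shows that $\hRes$ is finite above the non-resonant locus over $\ZZ[1/k]$. A finite dominant map between regular integral schemes is flat, so the degree is $d_k(\mu)$ in every characteristic prime to $k$. By \cite[Corollary 1.3]{CGPT}, $d_k(\mu)=\binom{p-1}{\lceil a_1/k\rceil}|N(\mu)|$. It remains to divide by $\ell^v$, using Proposition~\ref{prop:insep}.
\end{proof}

\section{Examples}\label{sec:ex}

In this section, we evaluate \eqref{eq:main} in some cases. When $u=0$, it equals $d_k(\mu)$ by Theorem~\ref{thm:good}. The first two examples therefore complete the picture for $p\le3$ and $\ell\ge\max\beta_i$.

\begin{ex}
Let $u=p-1$, and let $u_+$ be the number of positive elements of $U$. Only the partition into singletons contributes, through the integral of $\prod_eL_e$. The functions $\max t_i$ and $\max(-t_i)$ give the two hyperplane classes on the graph of the standard Cremona transformation of $\PP^{p-1}$. Its multidegrees are binomial coefficients, so
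\[
d_{k,\ell}(\mu)=\binom{p-1}{u_+}\prod_{e\in U}|e|.
\]
\end{ex}

\begin{ex}\label{ex:three}
Let $p=3$ and $U=\{e\}$. Our proofs are unaffected by exchanging $a_1$ and $a_2$, so we may assume $e<0$. Then $L_e$ is $|e|$ times the class of a line in $\PP^2$. Suppose that $F$ increases by $w\tau$ when $\tau$ is added to all the $t_i$. Then its degree on a general line is
\[
w+F(-1,0,0)+F(0,-1,0)+F(0,0,-1).
\]
We also have $\phi_{\{i,j\}}=\min(\ell,\beta_i+\beta_j-1)$. Writing $s_+=\max(s,0)$, we obtain
\[
\frac{d_{k,\ell}(\mu)}{|e|}=2(a_2+k)+e+\sum_{i=1}^3\bigl((c_{\{i\}})_+-(e-c_{\{i\}})_+\bigr)-\sum_{i<j}\max(k,\,b_i+b_j-k\ell).
\]
\end{ex}

\begin{ex}
Let $k=2$ and $\mu=(1,7,-4,-4,-4)$. Then $\Sigma=\{1,-1,-3,-5,-7\}$, $N(\mu)=105$ and $d_2(\mu)=35$. For $\ell\in\{3,5,7\}$ we have $U=\{-\ell\}$, and Example~\ref{ex:three} gives $d_{2,\ell}(\mu)=\ell(12-\ell)$. The general fiber has $12-\ell$ points.

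The degree in characteristic $3$ can be checked by hand. Take $e_0=-3$ and $m=3$, so that $g=Z(Z-x_1x_2x_3)$. By \eqref{eq:cartier},
\[
\sum r_iy_i^{-3}=-(y_1y_2y_3)^{-4},\qquad\sum r_iy_i^{3}=0,\qquad\sum r_iy_i^{9}=1.
\]
So $r(y)$ is proportional to $\eta$ if and only if
\[
\sum\eta_iy_i^3=0\qquad\text{and}\qquad\sum\eta_iy_i^9+(y_1y_2y_3)^4\sum\eta_iy_i^{-3}=0.
\]
These equations define a triple line and a curve of degree $9$ in $\PP^2$, in agreement with $d_{2,3}(\mu)=27$.
\end{ex}

\section{Application to fields of definition}\label{sec:fields}

Theorem~\ref{thm:good} also gives information on complex $k$-differentials with algebraic $k$-residues.

\begin{cor}
Let $F$ be a number field and $R\in F^p$. Let $\mathfrak l$ be a prime of $F$ dividing neither $k$ nor $N(\mu)$, at which $R$ is integral with non-resonant reduction. Then the $d_k(\mu)$ differentials of signature $\mu$ with $k$-residues $R$ are all defined over an extension of $F$ unramified at $\mathfrak l$. Modulo any prime above $\mathfrak l$, they reduce to pairwise distinct differentials of signature $\mu$.
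\end{cor}

\begin{proof}
The tuple $R$ is a point of the non-resonant locus with values in the local ring of $F$ at $\mathfrak l$. By Theorem~\ref{thm:good}, the fiber above it is finite \'etale of degree $d_k(\mu)$ over this ring.
\end{proof}

\end{document}
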